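# The Minority Game: how much initial bias prevents a crowd?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below its phase transition, the volatility of the Minority Game depends on the initial bias $b$ of the agents' scores. The accepted picture at small $\alpha$ has a high and a low volatility branch, separated at $b\simeq0.242$. We analyse this limit rigorously and find that the critical bias tends to zero. With $L=\log(1/(\pi\alpha))$, the batch game has two sharp thresholds, $\sqrt{2\alpha}\,L^{3/2}/\log L$ and $\sqrt{\alpha/2}\,L^{3/2}$. Between them lies a third regime, governed by the Ricker map. The on-line game forms a crowd below $n_c\sqrt{2\alpha L}$, where $n_c^6+n_c^2=1$. The effective batch equations therefore misplace the onset of crowding by a diverging factor.

## 1 Introduction

> *The beginning is the most important part of any work.* (Plato)

Adaptive agents who compete for a scarce resource may learn to share it, or they may all react to the same signal and move as a crowd. The Minority Game (MG) [3] shows both behaviors. Its control parameter is the number $\alpha$ of signals per agent, and it has a phase transition at $\alpha_c\simeq0.3374$ [4].

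Moro's review [15] explains this behavior by averaging out the information, which leaves the effective *batch* equations of [9, 11]. For $\alpha<\alpha_c$ these equations remember their initial condition. Agents who start without a preference reach a volatility of order $1/\alpha$, whereas a large initial bias $b$ gives a very small volatility.

Generating functional analysis yields exact equations for this phase [6, 11], but constructing their solutions was left as an open problem [5]. Marsili and Challet [12] obtained the dependence on the initial condition in the limit of slow learning. For the usual best-response agents, Heimel and Coolen [11] found by an approximate small-$\alpha$ analysis that a high volatility solution exists for $b<(2\pi e)^{-1/2}\simeq0.242$.

That number has been taken as the limiting boundary between the two outcomes of the game. It is compared with simulations in [5, 11]. Yang, Ting and Wong [16], who observed bursts in biased games with few signals, expect their measured threshold to approach it as $\alpha\to0$.

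However, a solution may exist without being reached. Here we determine which state is reached, starting from the microscopic rules and assuming nothing about stationarity.

## 2 The Minority Game

There are $N$ agents and $D=\alpha N$ signals. Agent $i$ holds two strategies $R_i^1,R_i^2\in\mathbb R^D$. Their entries are independent, and are either fair signs (*binary* strategies) or standard normal variables (*Gaussian* strategies). Put $\omega_i=(R_i^1+R_i^2)/2$ and $\xi_i=(R_i^1-R_i^2)/2$. If $q_i$ is the score difference of agent $i$, the rescaled attendances for the $D$ signals form the vector

$$A=N^{-1/2}\sum_j(\omega_j+\xi_j\,\mathrm{sgn}\,q_j),\qquad \mathrm{sgn}\,0=1 .$$

All agents start from $q_i(0)=b>0$. We consider two dynamics, in the units of [11].

- In the **batch** game, each step replaces $q_i$ by $q_i-2N^{-1/2}\xi_i\cdot A$.
- In the **on-line** game, each round draws a uniform signal $\mu$ and replaces $q_i$ by $q_i-2N^{-1/2}\xi_i^\mu A^\mu$. One unit of time is $D$ rounds.

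The volatility $\sigma^2/N$ is the time average of $V_t=|A(t)|^2/D$.

As noted in [12, 16], the scores are determined by the accumulated attendance. With $g_i=\sqrt2\,\xi_i$ we have $q_i(t)=b-g_i\cdot y_t$, and the batch game reads

$$y_0=0,\qquad y_{t+1}=y_t+a(y_t),\qquad a(y)=a_0-\frac2N\sum_i g_i\,\mathbf 1[g_i\cdot y>b].\tag{1}$$

Here $a=\sqrt{2/N}\,A$ and $a_0=\sqrt2\,N^{-1}\sum_iR_i^1$. An on-line round updates only coordinate $\mu$ of $y$.

The natural scales are

$$\varepsilon=\sqrt{2\alpha},\qquad L=\log\frac1{\pi\alpha},\qquad n=\frac b{\varepsilon\sqrt L},\qquad \kappa=\frac Ln=\frac{\sqrt{2\alpha}\,L^{3/2}}b .$$

Thus $V_t=|a(y_t)|^2/\varepsilon^2$.

We write $o_N(1)$ for errors that vanish as $N\to\infty$ at fixed $\alpha$ and $b$, and "w.h.p." for probability tending to one in that limit. Errors $o(1)$ vanish when $\alpha\to0$ afterwards. Constants $K$ do not depend on $\alpha$ or $N$. Note that $|a_0|\to\varepsilon$ in probability, and that w.h.p. the unit vector $\mathbf e=a_0/|a_0|$ satisfies $\|\mathbf e\|_\infty\le N^{-1/3}$.

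## 3 How much bias is enough?

We say that the batch volatility *lies in* an interval if there is $T_0(\alpha,b)$ such that, w.h.p., $T^{-1}\sum_{t<T}V_t$ lies in that interval for all $T\ge T_0$ simultaneously. This covers both orders of the limits $N\to\infty$ and $T\to\infty$. Define

$$b_1=\frac{\sqrt{2\alpha}\,L^{3/2}}{\log L},\qquad b_2=\sqrt{\alpha/2}\;L^{3/2}.$$

These correspond to $\kappa=\log L$ and $\kappa=2$.

Let $\mathcal H$ be the open set of $\kappa>2$ for which the Ricker map $z\mapsto ze^{\kappa(1-z)}$ has a linearly attracting cycle. Let $\mathcal V(\kappa)$ be the mean of $(1-z)^2$ over that cycle.

**Theorem 1 (batch game).** *Fix $\delta\in(0,1)$ and a compact interval $\mathcal J\subset\mathcal H$. For binary or Gaussian strategies and all small enough $\alpha$:*

*(a) If $b\ge(1+\delta)b_2$, the volatility lies in $[\alpha/(KL^2),\,K\alpha L^3]$, with $K=K(\delta)$.*

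*(b) If $b\ge(1+\delta)b_1$, the volatility is at most $3e^\kappa\le L$.*

*(c) For $\kappa\in\mathcal J$ outside a set of measure at most $\delta$, the volatility is within $\delta$ of $\mathcal V(\kappa)$.*

*(d) For $b\in(0,b_1)$ outside a set of measure at most $\delta b_1$, the volatility lies between $(1\pm\delta)/(\pi\alpha)$. For binary strategies this part is proved for each fixed $T\ge T_0$, that is, with $N\to\infty$ first, as in [11].*

The first window of $\mathcal H$ is $2<\kappa<2.526\ldots$ [13]. There the cycle is $1\pm d$, and

$$\mathcal V(\kappa)=d^2,\qquad d=\tanh(\kappa d/2),\quad d>0.\tag{2}$$

Both thresholds are therefore sharp. Part (a) shows that *every* fixed $b>0$ leads to low volatility as $\alpha\to0$. It also gives $\sigma^2/N=\alpha^{1+o(1)}$ on this branch. This is the exponent predicted in [11]; the exponent $1/2$ quoted in [15] belongs to $\sigma/\sqrt N$.

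**Theorem 2 (on-line game).** *Let $n_c=0.826\ldots$ be the positive root of $n_c^6+n_c^2=1$. Fix $n>0$ and $T>1$, and take $b=n\sqrt{2\alpha L}$. For binary or Gaussian strategies, with probability tending to one as $N\to\infty$ and then $\alpha\to0$:*

- *If $n>n_c$, then $\int_0^TV_t\,dt\le K(n)$, a constant independent of $T$.*
- *If $n<n_c$, then $\pi\alpha V_t=1+o(1)$ uniformly on $[1,T]$.*

The two games thus start to crowd at biases whose ratio, $L/(n_c\log L)$, diverges.

## 4 Averaging over the agents

The orbit depends on the disorder, so we need estimates that hold for all $y$ at once. Write $\mathbb E_N$ for the average over the $g_i$, and $\mathbb E$ for the expectation over one vector $g$. In both ensembles $\mathbb Ee^{g\cdot y}\le e^{|y|^2/2}$. Call an intersection of two half-spaces a *wedge*.

**Lemma 1.** *For small $\alpha$, w.h.p. the following hold for all unit vectors $u$.*

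*(a) Every wedge of probability $p$ contains a fraction $p+O(\sqrt{\alpha Lp}+\alpha L)$ of the $g_i$.*

*(b) Every set $J$ of $k$ agents has $\sum_{i\in J}|g_i\cdot u|\le K\sqrt{k(D+k\log(eN/k))}$.*

*(c) Suppose $0\le h(g)\le|g\cdot u|$, and each $\{h>s\}$ with $s>0$ is a disjoint union of at most two wedges. Then $|\mathbb E_Nh-\mathbb Eh|\le K(\sqrt{\tau\,\mathbb Eh}+\tau)$, where $\tau=\alpha L^{3/2}$.*

*Proof.* By Sauer's lemma, wedges cut at most $\mathcal S=(2eN/(D+1))^{2(D+1)}$ subsets out of $2N$ points. The Vapnik–Chervonenkis relative deviation inequality [2, Theorem 5.1] states that, with probability $1-O(e^{-D})$, all frequencies equal $p+O(\sqrt{p\Delta}+\Delta)$, where $\Delta=(\log\mathcal S+D)/N$. Since $\Delta\le K\alpha L$, this gives (a).

For (b), apply the sub-Gaussian tail bound to $u\cdot\sum_J\pm g_i$. Take a union bound over $k$, over the at most $(2eN/k)^k$ signed sets, and over a $1/2$-net of $5^D$ unit vectors.

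For (c), integrate (a) over $s\le2\sqrt L$ and use Cauchy–Schwarz. The event $|g\cdot u|>2\sqrt L$ has probability at most $2e^{-2L}$, so it contributes $O(\alpha)$ to $\mathbb Eh$. By (a) it contains at most $K\alpha LN$ agents. By (b) they contribute at most $K\tau$ to $\mathbb E_Nh$. ∎

Let $B(y)=2\,\mathbb E\,g\mathbf 1[g\cdot y>b]$, and let $\varphi$ be the standard normal density. For Gaussian strategies, $B(y)=2\varphi(b/|y|)\,y/|y|$. In the variable $X=y/\varepsilon$ this is $\varepsilon\,\theta(|X|)X$, where

$$z(r)=\exp\Big[\frac L2\Big(1-\frac{n^2}{r^2}\Big)\Big],\qquad\theta(r)=\frac{z(r)}r .$$

We shall use the elementary facts

$$z(r)\le e^{\kappa(r-n)},\qquad z'(r)=\kappa\,(n/r)^3z(r).\tag{3}$$

For large $L$, both $\theta$ and $z'$ increase on $[0,2n]$, and $\theta\le z'$ there. The Jacobian of $\theta(|X|)X$ has eigenvalues $z'$ and $\theta$.

Put $\beta(X)=B(\varepsilon X)/\varepsilon-\theta(|X|)X$, which vanishes for Gaussian strategies. The event $g\cdot y>b$ has probability $p\le\sqrt{\pi\alpha}\,z(|X|)$. Apply Lemma 1(c) to $h=(g\cdot u)_\pm\mathbf 1[g\cdot y>b]$, whose mean is at most $2\sqrt L\,p+K\alpha$. We obtain, w.h.p. for all $X$,

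$$\frac{a(\varepsilon X)}\varepsilon=\mathbf e-\theta(|X|)X+E,\qquad|E|\le KL\alpha^{1/4}\big(1+\sqrt{z(|X|)}\big)+|\beta(X)|.\tag{4}$$

If $|X|\le n/2$, the bound $|B|\le2\sqrt p$ gives $|\beta|\le K\sqrt\alpha$. For larger $X$, binary strategies need one more estimate.

**Lemma 2.** *Let $\rho\le1/L$, and let $\hat e$ be a unit vector with $\|\hat e\|_\infty=o_N(1)$. Consider the convex set where $\hat e\cdot X\ge n/3$ and $|X-(\hat e\cdot X)\hat e|\le\rho\,\hat e\cdot X$. Uniformly over $X,X'$ in this set with norms bounded independently of $N$,*

$$|\beta(X')-\beta(X)|\le K\rho L^{3/2}\theta_{\max}|X'-X|+o_N(1),$$

$$|\beta(X)|\le K\rho^2L^{3/2}z(|X|)+o_N(1),$$

*where $\theta_{\max}$ is the maximum of $\theta(|\cdot|)$ on the segment $[X,X']$.*

*Proof.* Test against a unit vector $u$. Let $I$ be the set of coordinates at which $X$, $X'$ or $u$ exceeds $\|\hat e\|_\infty^{1/2}$ in absolute value. Then $|\hat e_I|=o_N(1)$. By the two-dimensional Lindeberg theorem, replacing the entries of $g$ outside $I$ by Gaussians changes $u\cdot B$ by $o_N(1)$ at both endpoints.

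After this replacement $B$ is smooth along the segment. At a point $y$ of the segment, put $s=|y_{I^c}|$, $\nu=y_{I^c}/s$ and $\zeta=(b-g_I\cdot y_I)/s$. The Jacobian of $B$ is

$$\frac2s\,\mathbb E\Big[\varphi(\zeta)\big((g_I+\zeta\nu)(g_I+\zeta\nu)^{\mathsf T}+\Pi\big)\Big],$$

where $\Pi$ projects onto the orthogonal complement of $\nu$ in $\mathbb R^{I^c}$. If $\zeta$ is replaced by $\zeta_0=b/s\le4\sqrt L$, this matrix depends only on the first two moments of $g_I$. It is then the same in both ensembles.

Since $|y_I|\le\rho|y|+o_N(1)$, the variable $\zeta-\zeta_0$ is sub-Gaussian with scale $K\rho$. Hence $\varphi(\zeta)/\varphi(\zeta_0)-1$ has $L^2$ norm at most $K\rho\sqrt L$. The replacement therefore changes the Jacobian by at most $K\rho L^{3/2}\varphi(\zeta_0)/s\le K\rho L^{3/2}\theta_{\max}$ in operator norm. This proves the first bound.

On the axis $X=x\hat e$ we have $|y_I|=o_N(1)$, so $\beta=o_N(1)$ there. Joining $X$ to its projection on the axis gives the second bound. ∎

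## 5 One direction matters

Write $X_t=x_t\mathbf e+X_t^\perp$ and $\eta=\alpha^{1/5}$. Above $b_1$, the batch game reduces to a map of the line, with an error per step that never grows.

**Proposition 3.** *Let $b\ge(1+\delta)b_1$ and let $\alpha$ be small. W.h.p., for all $t$,*

$$0\le x_t\le x_+:=n+\kappa^{-1}+1+\eta,\qquad|X_t^\perp|\le22\eta n,\tag{5}$$

$$|x_{t+1}-x_t-1+z(x_t)|\le\eta,\qquad V_t=(1-z(x_t))^2+O(\eta L).\tag{6}$$

*Proof.* Here $n\ge L/\log L$ and $Z:=3e^\kappa\le\min(L,n/10)$. Suppose that $X$ satisfies (5), and put $r=|X|\le2n$.

If $x\ge n/3$, then $r=x(1+O(\eta^2))$ and $z(r)=z(x)(1+O(\eta^2L))$. Otherwise $r<n/2$, and both values of $z$ are at most $e^{-3L/2}$. By (3), in either case $z(r)\le Z$ and $\theta(r)\le Z/n<1$.

Equation (4) and Lemma 2, with $\rho=66\eta$, now give $|E|\le\eta/2$. This proves (6) for the current step, and shows that the next value $x'$ is nonnegative.

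If $x\ge n+\kappa^{-1}=n(1+1/L)$, then $z(x)\ge2$ and $x'<x$. Otherwise $x'\le x+1+\eta$. In both cases $x'\le x_+$.

The transverse part obeys $|X'^\perp|\le e^{-z(r)/2n}|X^\perp|+\eta$. This contraction is weak when $z$ is small, but then $x$ increases: we have $z(r)+x'-x\ge1/2$. Consequently $W=|X^\perp|e^{-x/2n}$ satisfies

$$W'\le e^{-1/4n}W+\eta .$$

As $W_0=0$, induction gives $W\le8n\eta$. Hence $|X^\perp|\le8e\,n\eta<22n\eta$, which closes the induction. ∎

Since $x_t$ is bounded, (6) forces the time average of $z(x_t)$ to be $1+O(\eta+n/T)$. Using $(1-z)^2\le1+(Z-2)z$, we obtain **Theorem 1(b)**.

For $\kappa$ in a compact subset of $(0,\infty)$, put $v_t=\kappa(x_t-n)$. We have $\log z=v+O(v^2/L)$ for bounded $v$, and $z\le e^v$ everywhere. Thus, uniformly in $t$,

$$v_{t+1}=f(v_t)+o(1),\qquad f(v)=v+\kappa(1-e^v).\tag{7}$$

This is the Ricker map in the variable $v=\log z$.

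## 6 Calm, then cycles

### 6.1 How quiet is the market?

Let $\kappa\le2/(1+\delta)$. After a transient independent of $N$, (6) gives $x_t\ge n/3$. We claim that, after a further such transient,

$$z'\le\frac2{1+\delta}+o(1)\quad\text{on each segment }[X_t,X_{t+1}].\tag{8}$$

By (3) and monotonicity, $z'\le\kappa\max(1,z)$. For $\kappa\le1/5$ this is at most $3\kappa e^\kappa<1$.

For $\kappa\ge1/5$ we use (7). The orbit enters a fixed compact interval, and $f$ has no 2-cycle because (2) has no solution. Coppel's theorem [7] says that a continuous self-map of a compact interval without 2-cycles has all its orbits converging to fixed points. The only fixed point of $f$ is $0$, and it is linearly attracting. By compactness the convergence is uniform and survives small perturbations. So eventually $v_t=o(1)$, and (8) follows.

We now treat (1) as gradient descent with an inexact smoothness bound, in the spirit of [8]. Let $F(y)=-a_0\cdot y+2\,\mathbb E_N(g\cdot y-b)_+$. For $a=a(y)$,

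$$F(y+a)-F(y)=-|a|^2+2\,\mathbb E_Nh,$$

$$h=(g\cdot(y+a)-b)_+\mathbf 1[g\cdot y\le b]+(b-g\cdot(y+a))_+\mathbf 1[g\cdot y>b].$$

By (8) and Lemma 2,

$$2\,\mathbb Eh=\int_0^1a\cdot\big(B(y+sa)-B(y)\big)\,ds\le\Big(\frac1{1+\delta}+o(1)\Big)|a|^2+o_N(1).$$

Lemma 1(c), applied to $h/|a|$, gives $\mathbb E_Nh\le(1+\gamma)\mathbb Eh+K_\gamma\tau|a|$ for any $\gamma>0$. Choosing $\gamma$ small, we find

$$F(y_{t+1})-F(y_t)\le-K^{-1}|a(y_t)|^2+K\tau^2 .$$

By (5) and Lemma 1(b), $F(y_t)$ is bounded independently of $t$ and $N$. Summing over $t$ bounds the volatility by $K\tau^2/\alpha=K\alpha L^3$.

### 6.2 Never completely quiet

For the lower bound we count the configurations available to the agents. The orbit stays in a ball $|y|\le\varepsilon r_+$, with $n\le r_+\le2n$ and $z(r_+)\le3e^2$. Cover this ball by a net of mesh $\varepsilon n/(K_1L)$ with at most $(KL)^D$ points.

For a net point $\bar y$, call $i$ a *candidate* if $g_i\cdot\bar y>b(1-1/L)$. This has probability at most $K\sqrt\alpha$. By Lemma 1(a) there are at most $K\sqrt\alpha N$ candidates. By Sauer's lemma, half-spaces cut at most $(K/\sqrt\alpha)^{D+1}$ subsets out of them.

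Let $y$ be within one mesh of $\bar y$. A non-candidate with $g_i\cdot y>b$ has $|g_i\cdot u|>K_1\sqrt L$, where $u$ is the direction of $y-\bar y$. For large $K_1$, Lemma 1(b) allows fewer than $\lceil D/L\rceil$ such agents. They can be chosen in at most $K^D$ ways.

Altogether, at most $(KL/\sqrt\alpha)^{D+1}$ sign configurations occur in the ball. Their list depends only on the $\xi_i$.

Condition on the $\xi_i$. The coordinates of $\Omega=N^{-1/2}\sum_j\omega_j$ are then independent. Each is Gaussian or, w.h.p., a normalized sum of at least $N/3$ fair signs. For a fixed configuration, fixed $s>0$ and large $N$, the mean of $e^{-(A^\mu)^2/s^2}$ is therefore at most $Ks$. Markov's inequality gives $\Pr(V\le s^2)\le(Ks)^D$.

Take $s$ to be a small multiple of $\sqrt\alpha/L$. A union bound shows that w.h.p. $V_t\ge\alpha/(KL^2)$ for every $t$. This completes **Theorem 1(a)**.

### 6.3 Period doubling

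The Ricker map has one critical point and negative Schwarzian derivative. By the theorems of Singer and Mañé [14], a linearly attracting cycle of this map is unique and attracts almost every positive initial point. We must check that the game usually supplies such a point.

Write $n=m+\vartheta$, with $m$ an integer and $0\le\vartheta<1$. For $t\le m$ we have $v_t\le-\kappa(m-t)+o(1)$. The errors in (7) up to time $m$ sum to

$$O(\eta L)+\kappa\sum_{t<m}\big(e^{v_t}-z(x_t)\big)=o(1),$$

by dominated convergence. They are amplified only by a bounded factor, since $0<f'\le1$ for $v<-\log\kappa$. Hence

$$v_m=\Lambda_\kappa(-\kappa\vartheta)+o(1),\qquad\Lambda_\kappa(v)=\lim_{k\to\infty}f^k(v-\kappa k).$$

Here $e^{\Lambda_\kappa(v)}$ is the Poincaré linearizing function of the Ricker map at its repelling fixed point $0$, evaluated at $e^v$. So $\Lambda_\kappa$ is analytic, nonconstant and continuous in $\kappa$.

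The pairs $(\kappa,\vartheta)$ that lead into the basin of the cycle thus form an open set of full measure. Choose a finite union of closed rectangles inside it, of nearly full measure. On this union, all sufficiently accurate perturbed orbits approach the cycle and stay close to it.

Finally, $\vartheta=L/\kappa\bmod1$. If $\kappa$ is uniform on $\mathcal J$, the pair $(\kappa,\vartheta)$ equidistributes as $L\to\infty$. Together with (6), this proves **Theorem 1(c)**.

## 7 The stampede

> *It is the last straw that breaks the camel's back.* (Proverb)

Below $b_1$, a single overshoot can throw $X$ far beyond the origin. We first treat Gaussian strategies.

### 7.1 No way back

Let $c=\sqrt{2/\pi}$ and $\psi(r)=ce^{-b^2/2r^2}$. Since $z\le e^{L/2}$, equation (4) gives

$$|y_{t+1}|=\big|\psi(|y_t|)-|y_t|\big|+O(\sqrt\alpha L),\qquad|a(y_t)|=\psi(|y_t|)+O(\sqrt\alpha L).\tag{9}$$

Suppose $1/2\le n\le L$. Put $\ell=b^{2/3}/8=\alpha^{1/3+o(1)}$, which is much larger than the errors in (9). We need two inequalities.

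- For all $r>0$, $\psi(r)-r\le c-4\ell$. This is clear if $r\ge4\ell$, and otherwise $\psi(r)\le ce^{-16\ell}$.
- For $2\varepsilon n\le r\le c-2\ell$, $\psi(r)-r\ge3\ell/2$. Indeed, $\psi\ge ce^{-L/8}\gg\ell$ for $r\le\ell$. We have $\psi=c-o(1)$ on $[\ell,c/2]$, and $\psi=c-O(b^2)$ beyond.

Hence, once $|y_t|$ enters $[2\varepsilon n,c-2\ell]$, it lies in $[\ell,c-2\ell]$ at all later times. There $\psi=c-o(1)$, so $\pi\alpha V_t=1+o(1)$.

Equation (9) also explains the number $0.242$. At fixed $b$, the equation $\psi(r)=2r$ for a period-two oscillation reads $s\varphi(s)=b$, with $s=b/r$. It has a root $s<1$ precisely when $b<\varphi(1)=(2\pi e)^{-1/2}$. The radial multiplier there is $2s^2-1\in(-1,1)$. So a stable high volatility state does exist, as found in [11]. By Theorem 1(a), the game never reaches it when $b$ is fixed and $\alpha$ is small.

### 7.2 The escape

Consider the scalar orbit $\chi_0=0$, $\chi_{t+1}=\chi_t+1-z(\chi_t)$, as a function of $n$. Put $w_t=\chi_t-n$ and $w_t'=\partial w_t/\partial n$. Differentiation gives

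$$w_{t+1}'=w_t'-z'(\chi_t)\,(w_t'-w_t/n),\qquad w_0'=-1.\tag{10}$$

We may restrict $\lambda=b/b_1$ to $[\delta/4,1-\delta/4]$. Note that $e^\kappa=L^{1/\lambda}$. Divide the range of $n$ into unit intervals with integer endpoints. On each of them $\lambda$ is constant up to $o(1)$.

Fix a small $\gamma>0$. As long as $|w'|\ge1/2$, equations (3) and (10) describe two kinds of motion.

- **Ascent.** While $w\le-\gamma/2$, each step is at least $1/2$. The values of $z$ and $z'$ along such a run sum to $O(\kappa e^{-\kappa\gamma/2}+Le^{-3L/2})=o(1)$. A run of $j$ steps therefore adds $j+o(1)$ to $w$ and multiplies $w'$ by $1+o(1)$.
- **Kick.** If $\gamma\le w\le1-\gamma$, then $z=L^{w/\lambda}(1+o(1))$. The next step multiplies $w'$ by $-\kappa z(1+o(1))$.

Call an interval of values of $n$ a *cell* if some $w_t$ maps it onto $[-j-1,-j]$, for an integer $j\ge0$, with $|w_t'|\ge1$ and $w_t'$ constant up to a factor $1+o(1)$. The original unit intervals are cells.

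For $n$ uniform in a cell, the value of $w$ after $j+1$ more steps has density $1+o(1)$ on $[\gamma,1-\gamma]$. We follow two ranges of that value.

If $\lambda+\gamma\le w\le1-\gamma$, then $z\gg L\ge n$. The kick sends $\chi$ below $-3n$, and we say that the orbit escapes.

If $\gamma\le w\le\lambda-\gamma$, then $1\ll z\ll n$. The new value $w+1-z$ is monotone in $n$. Cut this part of the cell at the points where the new value is an integer. The two incomplete end pieces have relative length $o(1)$. On each complete piece $z$ varies by at most 2, so the piece is again a cell.

Thus a fraction $1-\lambda-2\gamma-o(1)$ of each cell escapes, and a fraction $\lambda-2\gamma-o(1)$ splits into new cells. Within $k$ kicks, the escaping fraction is at least

$$(1-\lambda-2\gamma)\sum_{j<k}(\lambda-2\gamma)^j-o(1).$$

This exceeds $1-\delta/4$ for a suitably small $\gamma$ and large $k$, both independent of $\alpha$.

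The game follows these scalar orbits. They last $O(kL)$ steps, and the error in (4) is at most $\alpha^{1/4}L^K$ per step. Within distance $\gamma/4$ of the scalar orbit, the map $X\mapsto X+\mathbf e-\theta(|X|)X$ has Jacobian norm at most $1+z'$. These norms multiply to $1+o(1)$ along an ascent, and contribute at most $L^K$ at a kick.

By induction, $|X_t-\chi_t\mathbf e|\le\alpha^{1/4}L^{K'}=o(1)$ up to the escape. At that time $2n\le|X_t|\le L^K$, so Section 7.1 applies. This proves **Theorem 1(d)** for Gaussian strategies.

### 7.3 Binary strategies

We use the following case of Han's universality theorem [10, Section 2.2]. Consider a fixed number of multiplications by a random matrix or its transpose, alternating with coordinatewise Lipschitz maps that have three bounded derivatives. The entries are independent, centered and sub-Gaussian, and are scaled by $N^{-1/2}$. The initial data are independent of the matrix and at most polylogarithmic in size. Then expectations of $C^3$ functions of finitely many coordinates, with polynomially bounded derivatives, depend asymptotically only on the variances of the entries. (The rectangular case follows by symmetric dilation.) In particular, empirical averages have asymptotically the same moments in our two ensembles.

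The independence of the initial data is easily arranged. Given the $\xi_i$, the binary $\Omega$ can be coupled to independent $\mathcal N(0,1/2)$ variables, with mean square error $o_N(1)$ per coordinate.

To handle the sign function, we show that Gaussian scores do not accumulate at zero at any fixed time. We use the conditioning method of [1]. Let $G$ have rows $g_i$, and let $s_t=\mathrm{sgn}\,q(t)$. Reveal $\Omega$, $G^{\mathsf T}s_0$, $Gy_1$, $G^{\mathsf T}s_1,\dots$ in turn. At each stage, $G$ is a known matrix plus a fresh Gaussian matrix projected away from the earlier $s$'s and $y$'s.

Suppose that $s_t$ is at distance of order $\sqrt N$ from the span of its predecessors, as is true for $t=0$. Then w.h.p. $y_{t+1}$ is at distance of order one from the span of its own predecessors. Hence $q(t+1)$ is a known vector, plus independent Gaussian entries of variance bounded below, plus an error of norm $O(1)$ in probability.

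This excludes accumulation at zero. Since $|q(t+1)|=O(\sqrt N)$, it also shows that a positive fraction of the new signs have conditional variance bounded below. So $s_{t+1}$ is again at distance of order $\sqrt N$ from its predecessors, and the induction continues.

Now replace $\mathrm{sgn}\,q$ by $\tanh(q/\iota)$, and let $\iota\to0$ after $N\to\infty$. We have $\|G\|=O(\sqrt N)$. By induction on $t$, the original and smoothed orbits stay close in mean square as long as either has no accumulation at zero.

That property passes from the Gaussian orbit to its smoothed version. By universality it passes to the smoothed binary orbit, and from there to the binary orbit. Thus each $V_t$ has the same limiting behavior in both ensembles. This completes Theorem 1.

## 8 Timing matters

On-line updating adds fluctuations transverse to $\mathbf e$, so two variables are needed. In this section constants may depend on $n$ and $T$, and $\theta$ stands for $\theta(|X_t|)$.

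### 8.1 Effective equations

Split $X=Y+U$, with $Y_0=U_0=0$. When signal $\mu$ is drawn, update

$$Y^\mu\leftarrow(1-\theta)Y^\mu+\mathbf e^\mu,\qquad U^\mu\leftarrow(1-\theta)U^\mu+E^\mu .$$

At fixed $\alpha$, $\Theta=1+\sup\theta$ is finite. After $j$ visits to $\mu$ we have $|Y^\mu|\le j\Theta^j|\mathbf e^\mu|$, and $j$ is binomial with mean at most $T$. Therefore $\sum_\mu\sup_{t\le T}|Y_t^\mu|^4$ has expectation $o_N(1)$.

Put $x=\mathbf e\cdot Y$ and $S=|Y|^2$. The last bound makes the variances of their martingale parts $o_N(1)$. By Doob's inequality, the following equations hold in integrated form, up to uniform errors $o_N(1)$:

$$\dot x=1-\theta x,\qquad\dot S=Q:=(\theta^2-2\theta)S+2(1-\theta)x+1.\tag{11}$$

Next we show that $U$ is negligible. Let $e^\Gamma$ be the product of $1+(\theta^2-2\theta)/D$ over past rounds, so that $\dot\Gamma=(\theta-1)^2-1$ as $N\to\infty$. Stop the process if $|U|e^{-\Gamma/2}>\alpha^{1/20}$ or $\Gamma>2L$.

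Initially, while $\sqrt S$ stays a fixed distance below $n$, we have $\theta=o(1)$ and

$$x=t+o(1),\qquad S=t^2+t+o(1).\tag{12}$$

In general, (11) gives $0\le x\le T$ and

$$\frac d{dt}\big[(S-x^2)e^{-\Gamma}\big]=(1-\theta x)^2e^{-\Gamma}\ge0,\qquad\frac d{dt}\big[Se^{-\Gamma}\big]\le K(2+\dot\Gamma)e^{-\Gamma}.$$

Together with (12) and $\Gamma\ge-T$, these show that $\max(S,n^2/9)$ is comparable to $e^\Gamma$. Before the stop, therefore, $|U|\le K\alpha^{1/20}\max(|Y|,n/3)$.

If $|Y|<2n/5$, then $|X|\le n/2$. Otherwise Lemma 2 applies with $\hat e=Y/|Y|$ and $\rho=K\alpha^{1/20}$. In both cases (4) yields

$$|E|\le\alpha^{1/10}L^2\big(1+z(|X|)\big)\le K\alpha^{1/10}L^2(1+\theta)e^{\Gamma/2}.$$

Up to a factor $1+o_N(1)$, the drift of $|U|^2e^{-\Gamma}$ is

$$e^{-\Gamma}\big[2(1-\theta)U\cdot E+|E|^2\big]\le K\alpha^{3/20}L^2(1+\theta)^2 .$$

Moreover, $\int(1+\theta)^2dt\le KL$ before the stop. By Markov's inequality, the first stopping condition occurs with probability at most $K\alpha^{1/20}L^3=o(1)$.

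We may thus use $\theta=(1+o(1))\,\theta(\sqrt S)$ in (11) whenever $S$ is bounded away from zero. In both cases below $S\le Ke^L$, so the second stopping condition is never met.

### 8.2 The threshold

By (12), the orbit follows the parabola $S=x(1+x)$ until it nears $S=n^2$. This happens at $x=x_0$, where $x_0(1+x_0)=n^2$, and there $\theta$ rises steeply. The question is whether any value of $\theta$ can stop the growth of $S$.

On the parabola,

$$\min_\theta Q=1-S-\frac{x^2}S=\frac{1-x(1+x)^2}{1+x},\qquad\text{attained at }\theta=1+\frac1{1+x}.\tag{13}$$

The minimum changes sign at the root $x_c\simeq0.466$ of $x(1+x)^2=1$. The condition $x_0=x_c$ is equivalent to $n^6+n^2=1$.

**The case $n>n_c$.** Choose $x_1$ with $x_c<x_1<\min(x_0,1/2)$, and put $\theta_1=1+1/(1+x_1)<2$. Let $S_1=n^2+o(1)$ be the smallest solution of $\theta(\sqrt S)=\theta_1$. By (12), the orbit enters the region $x\ge x_1$, $S\le S_1$.

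On the side $x=x_1$, we have $\dot x\ge1-\theta_1x_1-o(1)>0$. On the side $S=S_1$, equation (13) gives $Q<0$, because at $\theta=\theta_1$ the function $Q$ decreases in both $x$ and $S$. These signs persist on bands whose width does not depend on $N$. So the orbit stays in the region, up to $o_N(1)$.

Let $\Phi=-x+\int_0^{\sqrt S}z(r)\,dr$. From (11),

$$\dot\Phi=-(1-\theta/2)\,|\mathbf e-\theta Y|^2+o(1)\le-(1-\theta_1/2)\,V_t+o(1).$$

Since $\Phi_0=0$ and $\Phi\ge-2n$, we conclude that

$$\int_0^TV_t\,dt\le\frac{2n}{1-\theta_1/2}+o(1).$$

**The case $n<n_c$.** Now $x_0<1/2$. By (13), there is $c_1>0$ such that $Q\ge c_1(1+\theta^2)$ for all $\theta\ge0$, in a neighborhood of $(x_0,n^2)$. Also $|\dot x|\le1+\theta$ there. For small fixed $\gamma$, the radius $\sqrt S$ therefore passes from $n-\gamma$ to $n+\gamma$ in time $O(\gamma)$, while $x$ changes by $O(\gamma)$.

For $n+\gamma/2\le\sqrt S\le\alpha^{-1/4}$, the value of $\theta$ is at least a positive power of $1/\alpha$, and $Q\ge\theta^2S/2$. This range is crossed in time $o(1)$ and cannot be crossed back. So $\sqrt S\ge\alpha^{-1/4}/2$ for all $1\le t\le T$. There $z(|X|)=e^{L/2}(1-o(1))$, and (4) gives

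$$V_t=e^L(1+o(1))=\frac{1+o(1)}{\pi\alpha}.$$

Finally, $Q<0$ when $S\ge e^L$, which gives the upper bound on $S$ used above. This proves **Theorem 2**.

The contrast with the batch game appears within a bounded time. Take a fixed non-integer $n>n_c$. By (4), the Gaussian batch orbit has $X_t=t\mathbf e+o(1)$ up to $t=\lceil n\rceil$. It then receives a kick of size $\alpha^{-s+o(1)}$, with $0<s<1/2$. By Sections 7.1 and 7.3, its volatility is $(1+o(1))/(\pi\alpha)$ from then on, in either ensemble. From the same initial condition, the on-line game has average volatility at most $K(n)/T$.

## 9 Outlook

In the crowded limit, a vanishing initial bias is enough to keep the agents out of the high volatility state, although that state exists up to $b\simeq0.242$. The thresholds vanish slowly. For example, $b_2$ falls below $0.242$ only near $\alpha=4\times10^{-4}$, while the simulations of [11] stop at $\alpha=0.0125$. This may be why the effect went unnoticed.

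The results also mark a limit of the batch description. Averaging out the information removes the transverse fluctuations that determine $n_c$, and introduces an overshoot that produces the Ricker cycles.

Several questions remain. We have not closed the logarithmic gap in Theorem 1(a). For chaotic values of $\kappa$ we obtain the reduction (7) and an upper bound, but not the exact volatility. Theorem 2 concerns an arbitrary but fixed time horizon. The thresholds for $\alpha$ close to $\alpha_c$, and for endogenous information, are not addressed here.
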